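# The Dehn twist formula in skein algebras: its full range and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuji proved that the Dehn twist along a simple closed curve $c$ acts on completed Kauffman bracket skein modules as $\exp\sigma(L(c))$, where $L(c)$ is a multiple of $\operatorname{arccosh}(-c/2)^2$. We determine, on every compact connected oriented surface, all mapping classes of the form $\exp\sigma(x)$. The element $x$ can always be chosen as a limit of linear combinations of the $L(c)$. On hyperbolic surfaces a finite combination suffices exactly for multitwists, even if arbitrary knots are allowed in place of the curves $c$. We also prove a converse to Tsuji's theorem: if $x$ is any power series in one knot and the mapping class acts nontrivially, then the knot is homotopic to a power of a simple closed curve. The same argument proves the conjecture of Kuno and Kawazumi–Kuno on the realizability of generalized Dehn twists.

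## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface and $\mathcal M(\Sigma)$ its mapping class group, with the boundary fixed pointwise. Write $\xi_*$ for the action of $\xi\in\mathcal M(\Sigma)$ on $H_1=H_1(\Sigma;\mathbb Q)$. A closed curve is *essential* if it is not null-homotopic. A *multitwist* is a product of integer powers of Dehn twists along disjoint simple closed curves.

We use the notation of [T1]. For finite $J\subset\partial\Sigma$, let $\mathcal S(\Sigma,J)$ be the Kauffman bracket skein module over $\mathbb Q[A^{\pm1}]$ of tangles in $\Sigma\times[0,1]$ with endpoints $J$. It is a bimodule over the skein algebra $\mathcal S=\mathcal S(\Sigma,\emptyset)$. The augmentation $\epsilon:\mathcal S\to\mathbb Q$ sends $A$ to $-1$ and every knot to $-2$. Put
$$F^n\mathcal S(\Sigma,J)=(\ker\epsilon)^n\mathcal S(\Sigma,J),\qquad \sigma(x)(v)=\frac{xv-vx}{-A+A^{-1}},$$
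and let hats denote completions. Define $\Lambda(z)=(z-2)+\cdots\in\mathbb Q[[z-2]]$ by $\Lambda(2\cosh u)=u^2$. For a framed knot $K$, put
$$L(K)=\frac{-A+A^{-1}}{4\log(-A)}\,\Lambda(-K)\in\widehat{\mathcal S}.$$

The quotients $\mathcal S(\Sigma,J)/F^n$ are finite-dimensional (Lemma 2.2), so Tsuji's definitions can be stated as follows. The set $\check{\mathcal M}(\Sigma)$ consists of the mapping classes that are unipotent on all these quotients. An element $x\in\widehat{\mathcal S}$ is a *skein representative* of $\xi$ if, on all these quotients, $\sigma(x)$ is nilpotent and $\xi=\exp\sigma(x)$.

### Previous results

**Tsuji's theorem** [T1, Theorem 4.1]. *If $c$ is a simple closed curve, then $L(c)$ is a skein representative of the Dehn twist $t_c$.*

Tsuji later obtained further representatives from the Baker–Campbell–Hausdorff series, in situations where it converges. These include all mapping classes in genus zero [T2] and the Torelli group of a surface with one boundary component [T3]. A HOMFLYPT version of the formula is proved in [T4] and reproved by Karuo and Tsuji [KT].

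The theorem is a skein analogue of a formula of Kawazumi–Kuno [KK1, KK2] and Massuyeau–Turaev [MT] on the completed fundamental groupoid. That formula makes sense for any closed curve $\gamma$ and defines the *generalized Dehn twist* $t_\gamma$, recalled in Section 6. Kuno asked [Ku, Question 5.3.4], and Kawazumi and Kuno conjectured [KK4], that $t_\gamma$ is a mapping class only when $\gamma$ is homotopic to a power of a simple closed curve. See also [KMT, §3]. Non-realizability was proved for figure eights [Ku, KK2], and then for non-simple generic curves whose regular neighbourhood is $\pi_1$-injective [KK3]. To my knowledge the general case has remained open.

### New results

The first theorem extends Tsuji's theorem to the largest possible set of mapping classes.

**Theorem A.** *For every $\Sigma$ and every $\xi\in\mathcal M(\Sigma)$, the following are equivalent.*

1. *$\xi$ has a skein representative.*
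2. *$\xi\in\check{\mathcal M}(\Sigma)$.*
3. *$\xi_*$ is unipotent, or $\Sigma$ is closed of genus $1$ or $2$ and $-\xi_*$ is unipotent.*

*The representative can be chosen in the closure of the $\mathbb Q$-span of the elements $L(c)$ with $c$ simple.*

*Moreover, every $\xi$ in the finite-index subgroup acting trivially on $H_1(\Sigma;\mathbb Z/3)$ equals $\exp\sigma(x)$ for some $x\in\varprojlim\mathbb C\otimes\mathcal S/F^n$. Here $\exp$ is the matrix exponential on each $\mathbb C\otimes\mathcal S(\Sigma,J)/F^n$.*

The second theorem is the converse. On the closed surface of genus $2$ the hyperelliptic involution acts trivially on $\mathcal S$. On that surface, equalities of mapping classes in Theorems B and 5.1 are understood modulo this involution.

**Theorem B.** *Let $\chi(\Sigma)<0$ and $\xi\in\mathcal M(\Sigma)$.*

1. *Suppose $\xi\ne1$ has a skein representative $f(K)$, where $K$ is any framed knot and $f\in\mathbb Q[[A+1,z+2]]$ is any series. Then there are an essential simple closed curve $c$ and integers $k\geq 1$ and $n\neq0$ such that $K$ is homotopic to $c^k$ and $\xi=t_c^n$. Every such triple $(c,k,n)$ occurs. If $f(K)=L(K)$, then $n=k^2$.*
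2. *The class $\xi$ has a skein representative $\sum_{j=1}^r a_jL(K_j)$, with $a_j\in\mathbb Q$ and arbitrary framed knots $K_j$, if and only if $\xi$ is a multitwist.*

Part (1) determines the homotopy class of $K$. We make no claim about its isotopy class.

**Theorem C** (the Kawazumi–Kuno conjecture). *Let $\partial\Sigma\neq\emptyset$. The generalized Dehn twist along a closed curve $\gamma$ is realized by a diffeomorphism if and only if $\gamma$ is homotopic to a power of a simple closed curve.*

For Theorem A we replace the Baker–Campbell–Hausdorff series by a Zariski closure, in the spirit of Hain's relative completion. For Theorems B and C we set $A=-1$ and continue identities analytically from the trivial $SL_2$-character to Teichmüller space. The viewpoint of twists as Hamiltonian flows is due to Wolpert [W] and Goldman [G]. The main step is a linear independence theorem, Proposition 4.3. We use Tsuji's theorem throughout.

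## 2. The classical limit and the finite quotients

We recall two facts from [T1, Theorems 3.3 and 3.12]. First, crossingless diagrams without trivial circles form a basis of $\mathcal S(\Sigma,J)$. Second, $\sigma(x)$ preserves the filtration, and it vanishes on $\mathcal S(\Sigma,J)/F^n$ if $x\in F^{n+1}\mathcal S$.

Modulo $A+1$, the class of a tangle depends only on the homotopy classes of its components. Thus $\mathcal O=\mathcal S/(A+1)$ is commutative. Let $\mathfrak m\subset\mathcal O$ be the image of $\ker\epsilon$, and let $\widehat{\mathcal O}$ be the $\mathfrak m$-adic completion.

Let $\Gamma=\pi_1(\Sigma)$ and let $I\subset\mathbb Q\Gamma$ be the augmentation ideal. Write $\tau_g\in\mathcal O$ for minus the class of the loop $g$, and extend $\tau$ linearly to $\mathbb Q\Gamma$. If a loop $g$ is inserted into a strand $\alpha\beta$ of a tangle, the skein relation gives
$$[\alpha g\beta]+[\alpha g^{-1}\beta]=\tau_g\,[\alpha\beta]\pmod{A+1}.\tag{2.1}$$
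This is the Cayley–Hamilton identity for $SL_2$. A representation $\rho:\Gamma\to SL_2(R)$ over a commutative $\mathbb Q$-algebra gives a homomorphism $\mathcal O\to R$ with $\tau_g\mapsto\operatorname{tr}\rho(g)$.

The action $\sigma$ induces a Poisson bracket on $\mathcal O$ and on $\widehat{\mathcal O}$. Resolving crossings as in [T1, Proposition 3.7] gives Goldman's formula
$$\{\tau_\alpha,\tau_\beta\}=\kappa\sum_{x\in\alpha\cap\beta}\varepsilon_x\bigl(\tau_{\alpha_x\beta_x}-\tau_{\alpha_x^{-1}\beta_x}\bigr).\tag{2.2}$$
Here $\varepsilon_x$ is the intersection sign, and $\kappa=\pm1$ depends only on conventions.

Put $\Lambda_\gamma=\Lambda(\tau_\gamma)\in\widehat{\mathcal O}$. Then $\Lambda_{\gamma^k}=k^2\Lambda_\gamma$. If $K$ is homotopic to $\gamma$, then $L(K)$ maps to $\frac12\Lambda_\gamma$. Tsuji's theorem therefore gives
$$t_c=\exp\{\tfrac12\Lambda_c,\,\cdot\,\}\quad\text{on }\widehat{\mathcal O}.\tag{2.3}$$

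The next three lemmas are close to Tsuji's computation of $\mathcal S/F^2$ for surfaces with boundary [T2]. We prove them in the generality we need.

**Lemma 2.1.** *Suppose $\Gamma$ is generated by $r$ elements. Modulo $A+1$, inserting an element of $I^{n(r+1)}$ into a strand of a tangle gives an element of $F^n$. In particular, $\tau(I^{n(r+1)})\subset\mathfrak m^n$.*

*Proof.* Let $\mathfrak a\subset\mathbb Q\Gamma$ be the two-sided ideal generated by all $g+g^{-1}-2$. By (2.1), inserting such a generator amounts to multiplying by $\tau_g-2\in\mathfrak m$. So it suffices to show $I^{r+1}\subset\mathfrak a$.

Let $g_i$ be the generators of $\Gamma$ and put $x_i=g_i-1$. Modulo $\mathfrak a$ we have $x_i^2=0$ and $g_i^{-1}=1-x_i$. Hence
$$0=g_ig_j+g_j^{-1}g_i^{-1}-2=x_ix_j+x_jx_i .$$
Every product of $r+1$ of the $x_i$ therefore vanishes. ∎

**Lemma 2.2.** *Each $\mathcal S(\Sigma,J)/F^n$ is finite-dimensional over $\mathbb Q$. Every eigenvalue of a mapping class $\xi$ on it is a product, possibly empty, of eigenvalues of $\xi_*$.*

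*Proof.* The graded piece $F^k/F^{k+1}$ is an equivariant quotient of
$$(F^1\mathcal S/F^2\mathcal S)^{\otimes k}\otimes\mathcal S(\Sigma,J)/F^1 .$$
It suffices to treat the two kinds of factor.

The quotient of $F^1\mathcal S/F^2\mathcal S$ by the span of the invariant vector $A+1$ is $\mathfrak m/\mathfrak m^2$. This space is spanned by the elements $\tau_g-2=\tau(g-1)$. By Lemma 2.1 it is a quotient of $I/I^{2r+2}$. The quotient map is equivariant if we represent $\xi$ by a diffeomorphism fixing the base point.

The space $\mathcal S(\Sigma,J)/F^1$ is spanned by systems of arcs. By Lemma 2.1 it is a quotient of a finite direct sum, over the pairings of $J$, of tensor products of spaces $P/I^{r+1}P$. Here $P$ is the span of the homotopy classes of paths between two given points of $J$.

Finally, $I^k/I^{k+1}$ and $I^kP/I^{k+1}P$ are equivariant quotients of $H_1^{\otimes k}$. ∎

**Lemma 2.3.** (a) *If $\xi$ is unipotent on $\mathfrak m/\mathfrak m^2$, then $\xi_*$ or $-\xi_*$ is unipotent. If moreover $\Sigma$ is closed of genus at least $3$, then $\xi_*$ is unipotent.*

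(b) *If $\partial\Sigma\ne\emptyset$ and $\xi\in\check{\mathcal M}(\Sigma)$, then $\xi_*$ is unipotent.*

*Proof.* (a) Consider $g\mapsto\operatorname{diag}(e^{[g]},e^{-[g]})$, a representation over the completed symmetric algebra of $H_1$. It sends $\tau_g-2$ to $[g]^2+\cdots$, and so gives an equivariant surjection $\mathfrak m/\mathfrak m^2\to\operatorname{Sym}^2H_1$. The product of any two eigenvalues of $\xi_*$, equal or not, is therefore $1$. Hence they all equal $1$ or all equal $-1$.

In genus at least $3$, the group $\Gamma$ surjects onto a free group of rank $3$. Let $g_1,g_2,g_3\in\Gamma$ map to a basis. Choose $X_i\in\mathfrak{sl}_2(\mathbb Q)$ with $\operatorname{tr}(X_1X_2X_3)\neq0$, and define a representation over $\mathbb Q[[s]]$ through this free group by $g_i\mapsto\exp(sX_i)$. It maps $\mathfrak m$ into $(s^2)$ and $\tau(I^4)$ into $(s^4)$. It maps $\tau((g_1-1)(g_2-1)(g_3-1))$ to a series of order exactly $3$. Thus
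$$(\tau(I^3)+\mathfrak m^2)/(\tau(I^4)+\mathfrak m^2)$$
is a nonzero equivariant quotient of $H_1^{\otimes3}$ on which $\xi$ is unipotent. This excludes the eigenvalue $-1$.

(b) Take $J=\{p,q\}$ on one boundary component. Close up each arc $\alpha$ from $p$ to $q$ by a fixed boundary arc, obtaining $[\alpha]\in H_1$. Send a tangle with arc $\alpha$ and $k$ closed components to $(-2)^k[\alpha]$, and send $A$ to $-1$. This respects the skein relations, because $[\alpha g\beta]+[\alpha g^{-1}\beta]=2[\alpha\beta]$ in homology. We obtain an equivariant surjection $\mathcal S(\Sigma,J)/F^1\to H_1$. ∎

## 3. Proof of Theorem A

The implication (1)⇒(2) is immediate, and (2)⇒(3) is Lemma 2.3. On a closed surface of genus $1$ or $2$, the (hyper)elliptic involution acts as $-1$ on $H_1$ and fixes every unoriented simple closed curve. It therefore acts trivially on $\mathcal S$. After composing with it if necessary, Lemma 2.2 gives (3)⇒(2).

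We prove (2)⇒(1) together with the complex statement.

**A logarithm on each finite quotient.** Let $V$ be any finite direct sum of spaces $\mathcal S(\Sigma,J)/F^n$. If $\xi\in\check{\mathcal M}(\Sigma)$, put $D_V=\log\xi|_V$.

Suppose instead that $\xi$ acts trivially on $H_1(\Sigma;\mathbb Z/3)$. Let $B\subset\mathbb C^\times$ be the group generated by the eigenvalues of $\xi_*$. Its elements are algebraic units congruent to $1$ modulo $3$. If $\zeta\in B$ is a root of unity, then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have absolute value less than $1$, so $\zeta=1$. Thus $B$ is free abelian, and we can fix a homomorphism $\lambda:B\to\mathbb C$ with $e^{\lambda(z)}=z$.

By Lemma 2.2, all eigenvalues of $\xi$ on $V_{\mathbb C}$ lie in $B$. Define $D_V=\lambda(z)+\log(\xi/z)$ on the generalized $z$-eigenspace. The unipotent case is this construction with $B=\{1\}$.

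In both cases $\exp D_V=\xi$. We claim that $D_V$ lies in the Lie algebra of the Zariski closure of $\langle\xi\rangle$ in $GL(V_{\mathbb C})$. If $P$ is a polynomial in the matrix entries, then $P(\exp sD_V)$ is a finite sum $\sum_{z\in B}p_z(s)e^{s\lambda(z)}$ with polynomial coefficients $p_z$. If $P$ vanishes on $\langle\xi\rangle$, then $\sum_z p_z(n)z^n=0$ for all integers $n$. This forces every $p_z$ to vanish, which proves the claim.

**The logarithm is a combination of logarithms of twists.** Let $\mathfrak n\subset\mathfrak{gl}(V_{\mathbb C})$ be the span of the nilpotent operators
$$N_c=\log t_c|_V=\sigma(L(c))|_V,\qquad c\text{ simple}.$$
Conjugation by a mapping class $\eta$ sends $N_c$ to $N_{\eta(c)}$. So $\mathfrak n$ is stable under $\exp(s\operatorname{ad}N_c)$ for all integers $s$. This operator is polynomial in $s$, so $\mathfrak n$ is stable under $\operatorname{ad}N_c$. Hence $\mathfrak n$ is a Lie algebra.

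By Chevalley's theorem, a complex linear Lie algebra spanned by nilpotent operators is the Lie algebra of a connected algebraic group [Bor, §7.3 and Corollary 7.7]. This group contains every $t_c|_V$. Since Dehn twists generate $\mathcal M(\Sigma)$, it contains $\xi|_V$. Therefore $D_V\in\mathfrak n$. In the unipotent case $D_V$ is rational, so it is a rational combination of the $N_c$.

**Passage to the limit.** Let $\mathcal L$ be the closed span of the $L(c)$ in the completed skein algebra, over $\mathbb Q$ in the unipotent case and over $\mathbb C$ otherwise. We have shown that
$$E_V=\{x\in\mathcal L:\ \sigma(x)|_V=D_V\}$$
is nonempty. It is a closed affine subspace, and $E_V\cap E_{V'}=E_{V\oplus V'}$.

An inverse limit of finite-dimensional vector spaces is linearly compact: any family of closed affine subspaces with the finite intersection property has a common point. A point $x\in\bigcap_V E_V$ satisfies $\xi=\exp\sigma(x)$ on all the quotients. ∎

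## 4. Linear independence of squared lengths

In Sections 4 and 5, $\Sigma$ is closed of genus $g\ge2$, and simple closed curves are assumed essential. Let $\mathcal T$ be Teichmüller space, $\ell_\gamma$ the geodesic length function of $\gamma$, and $i(\cdot,\cdot)$ the geometric intersection number. We use the following known facts.

**(F1)** The ring $\mathcal O\otimes\mathbb C$ is a finitely generated domain. It is the coordinate ring of the $SL_2(\mathbb C)$-character variety $X$, which is thus irreducible [Bu, PS]. The ideal $\mathfrak m$ corresponds to the trivial character. Since $\mathcal O$ is a Noetherian domain, the map $\mathcal O\to\widehat{\mathcal O}$ is injective and flat.

**(F2)** A continuous choice of lifts of Fuchsian holonomies embeds $\mathcal T$ in the smooth locus of $X$ as a totally real analytic submanifold of dimension $6g-6=\dim_{\mathbb C}X$. In particular $\mathcal T$ is Zariski dense. On $\mathcal T$ we have $\tau_\gamma=\pm2\cosh(\ell_\gamma/2)$, with constant sign.

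**(F3)** For a simple closed curve $c$, let $v_c$ be the Fenchel–Nielsen twist vector field. At each $m\in\mathcal T$, the real multiples of the vectors $v_c$ are dense in $T_m\mathcal T$. Indeed, infinitesimal earthquakes give a continuous surjection from measured laminations onto $T_m\mathcal T$, and weighted simple closed curves are dense among measured laminations. See [Ke], or [Th, Theorem 5.1] together with Wolpert's duality [W].

For $m\in\mathcal T$, the *twist line* of $c$ through $m$ is the path $s\mapsto m_s$ obtained by twisting a distance $s$ along $c$. Put $w=e^{s/2}$. The next lemma is standard.

**Lemma 4.1.** *Let $\gamma$ be essential and $b=i(\gamma,c)$. Then $\tau_\gamma(m_s)$ is a real Laurent polynomial in $w$ with highest exponent $b$ and lowest exponent $-b$. Consequently*
$$\ell_\gamma(m_s)=b|s|+O(1)\qquad(s\to\pm\infty).$$
*For large positive $s$ we have $\ell_\gamma(m_s)=bs+\varphi(1/w)$, with $\varphi$ analytic at $0$.*

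*Proof.* If $b=0$, the trace is constant. Otherwise let $\rho$ be the lifted holonomy of $m$. Let $C_1,\dots,C_b,C_{b+1}=\rho(\gamma)C_1$ be consecutive lifts of $c$ crossed by the axis of $\rho(\gamma)$. The holonomy of $\gamma$ at $m_s$ is conjugate to $T_1\cdots T_b\,\rho(\gamma)$, where
$$T_k=wP_k+w^{-1}(1-P_k)$$
is translation by $s$ along $C_k$. The image and kernel of the rank-one projector $P_k$ are the endpoints of $C_k$ in $\mathbb{RP}^1$.

The coefficient of $w^b$ in the trace is $\operatorname{tr}(P_1\cdots P_b\,\rho(\gamma))$. As the $P_k$ have rank one, it is nonzero provided $P_kP_{k+1}\neq0$ for $1\le k\le b$. This holds because distinct lifts of $c$ have no common endpoint. The coefficient of $w^{-b}$ is treated in the same way. The statements about lengths follow from
$$e^{\ell_\gamma/2}=\tfrac12|\tau_\gamma|\Bigl(1+\sqrt{1-4/\tau_\gamma^2}\Bigr).\qquad∎$$

**Lemma 4.2.** *Let $\gamma_1,\dots,\gamma_r$ be essential, and suppose that*
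$$\sum_j\bigl(P_j\Lambda(\tau_{\gamma_j})+Q_j\Lambda'(\tau_{\gamma_j})\bigr)=0\quad\text{in }\widehat{\mathcal O},\qquad P_j,Q_j\in\mathcal O .$$
*Then there are integers $k_j$ such that, with $u_j=\ell_{\gamma_j}/2+\pi\sqrt{-1}\,k_j$,*
$$\sum_j\Bigl(P_ju_j^2+Q_j\frac{u_j}{\sinh u_j}\Bigr)=0\quad\text{on }\mathcal T.$$

*Proof.* The series $\Lambda$ converges near $2$, and $\Lambda'(2\cosh u)=u/\sinh u$. An analytic local ring injects into its completion, so the given identity holds on a neighbourhood of the trivial character in $X$.

Let $U$ be the smooth locus of $X$ with the hypersurfaces $\tau_{\gamma_j}=\pm2$ removed. By (F1) and (F2), it is a connected complex manifold, dense in $X$, and it contains $\mathcal T$. Every local solution $u_j$ of $2\cosh u_j=\tau_{\gamma_j}$ continues analytically along every path in $U$.

Continue the identity from a point near the trivial character to a point of $\mathcal T$. There each $u_j$ has the stated form up to sign, and the sign does not matter. The identity then holds on all of $\mathcal T$ by real analyticity. ∎

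Call essential closed curves $\gamma$ and $\delta$ *equivalent* if $q\ell_\gamma=p\ell_\delta$ on $\mathcal T$ for some positive integers $p,q$. In that case $\tau_{\gamma^{2q}}=\tau_{\delta^{2p}}$ by (F2), so $q^2\Lambda_\gamma=p^2\Lambda_\delta$. By Lemma 4.1, also
$$q\,i(\gamma,c)=p\,i(\delta,c)\quad\text{for every simple closed curve }c.\tag{4.1}$$

**Proposition 4.3.** *If $\gamma_1,\dots,\gamma_r$ are pairwise inequivalent essential closed curves, then $\Lambda_{\gamma_1},\dots,\Lambda_{\gamma_r}$ are linearly independent over $\mathbb Q$.*

*Proof.* Write $\ell_j=\ell_{\gamma_j}$, $\tau_j=\tau_{\gamma_j}$ and $y_j=2\sinh(\ell_j/2)$. Regard $\mathbb K=\operatorname{Frac}\mathcal O$ as a subfield of the fraction field of the real analytic functions on $\mathcal T$. Then $y_j^2=\tau_j^2-4\in\mathbb K$.

**Step 1: $y_jy_k\notin\mathbb K$ for $j\ne k$.** We use a degree comparison of the kind familiar from polynomial Pell equations. Suppose that $y_1y_2=P/Q$ with $P,Q\in\mathcal O$. Let $W\subset\mathcal T$ be the dense open set on which $Q$, $d\ell_1$ and $d\ell_2$ are all nonzero.

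Take $m\in W$ and a simple closed curve $c$, and put $b_j=i(\gamma_j,c)$. On the twist line through $m$, the function $y_1y_2$ is rational in $w$ and its square is a Laurent polynomial. So it is itself a Laurent polynomial.

By the addition formulas, $\cosh\bigl((b_2\ell_1-b_1\ell_2)/2\bigr)$ is a polynomial in $\tau_1$, $\tau_2$ and $y_1y_2$. On the twist line it is therefore a Laurent polynomial in $w$. By Lemma 4.1 it is bounded as $w\to0$ and as $w\to\infty$, so it is constant. Thus $b_2\ell_1-b_1\ell_2$ is constant on the line, and
$$b_2\,d\ell_1(v_c)=b_1\,d\ell_2(v_c)\quad\text{on }W.\tag{4.2}$$

If $b_j=0$, then $d\ell_j(v_c)=0$. So in all cases $d\ell_1(v_c)\,d\ell_2(v_c)\ge0$. By (F3), the product of the two linear forms $d\ell_1$ and $d\ell_2$ is nonnegative on all of $T_m\mathcal T$. Hence they are positively proportional at each point of $W$.

Fix $m\in W$, and choose $c$ with $d\ell_2(v_c)\neq0$ at $m$. Then $b_1,b_2>0$, and (4.2) shows that the factor of proportionality equals $b_1/b_2$ near $m$. By analyticity, $b_2\ell_1-b_1\ell_2$ equals a constant $C$ on $\mathcal T$.

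It remains to see that $C=0$. Put
$$x=\tau_{\gamma_1^{2b_2}}=2\cosh(b_2\ell_1),\qquad y=\tau_{\gamma_2^{2b_1}}=2\cosh(b_1\ell_2),\qquad z=2\cosh C.$$
Then $x^2+y^2+z^2-xyz-4=0$ on $\mathcal T$, and hence on $X$. At the trivial character $x=y=2$, so $(z-2)^2=0$ and $C=0$. Thus $\gamma_1$ and $\gamma_2$ are equivalent, a contradiction.

**Step 2: the $\ell_j$ are linearly independent over $\mathbb Q$.** The Galois group of $\mathbb K(y_1,\dots,y_r)/\mathbb K$ acts on $y_j$ through a character $\chi_j$ with values $\pm1$. By Step 1 these characters are distinct.

Put $\mu_j=e^{\ell_j/2}$. Then $\mu_j^{\pm1}=(|\tau_j|\pm y_j)/2$, where $|\tau_j|\in\mathbb K$ because $\tau_j$ has constant sign. A Galois element $\theta$ therefore sends $\mu_j$ to $\mu_j^{\chi_j(\theta)}$. So the Galois group acts on the multiplicative group generated by the positive functions $\mu_j$. Taking logarithms, it acts linearly on the $\mathbb Q$-span of the $\ell_j$. The $\ell_j$ are nonzero eigenvectors with distinct characters, so they are independent.

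**Step 3: passage to squares.** Suppose $\sum a_j\Lambda_{\gamma_j}=0$ with $a_j\in\mathbb Q$. Taking real parts in Lemma 4.2 shows that $\sum a_j\ell_j^2$ is constant on $\mathcal T$.

Fix a simple closed curve $c$ and put $b_j=i(\gamma_j,c)$. On any twist line of $c$, write $\ell_j=b_js+\varphi_j(1/w)$ for large $s$. Then
$$a s^2+2s\,\varphi(1/w)+\psi(1/w)=0,\qquad a=\sum a_jb_j^2,\quad\varphi=\sum a_jb_j\varphi_j,$$
with $\psi$ analytic at $0$. Letting $s\to\infty$ gives $a=0$. Also $\varphi=0$, since otherwise $s=2\log w$ would be meromorphic at $w=\infty$.

Hence $\sum a_jb_j\ell_j=as+\varphi(1/w)$ vanishes for large $s$, and by analyticity it vanishes on the whole line. The twist lines of $c$ cover $\mathcal T$, so Step 2 gives $a_j\,i(\gamma_j,c)=0$ for all $j$. Every essential closed curve has positive intersection number with some simple closed curve. Therefore all $a_j$ vanish. ∎

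A finite sum $\sum a_j\Lambda_{\gamma_j}$ is *reduced* if the $a_j$ are nonzero rationals and the $\gamma_j$ are essential and pairwise inequivalent. Every finite rational combination of elements $\Lambda_\gamma$ can be put in reduced form. By Proposition 4.3, its summands $a_j\Lambda_{\gamma_j}$ and the equivalence classes of its curves are then unique up to order.

**Lemma 4.4.** *Let $\gamma$ be essential, and let $\beta$ and $c$ be simple closed curves.*

(a) *If $\gamma$ has a finite orbit under $t_\beta$, then $i(\gamma,\beta)=0$. Also, $\{\tau_\gamma,\tau_\beta\}=0$ if and only if $i(\gamma,\beta)=0$.*

(b) *If $\gamma$ has zero intersection number with every simple closed curve disjoint from $c$, then $\gamma$ is homotopic to a power of $c$.*

(c) *If a mapping class $\eta$ fixes $\tau_\gamma$, then $\gamma$ has a finite $\eta$-orbit. If $\eta$ fixes a reduced sum $\sum a_j\Lambda_{\gamma_j}$, then every $\gamma_j$ has a finite $\eta$-orbit.*

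*Proof.* (a) If $i(\gamma,\beta)>0$, Lemma 4.1 shows that the lengths of the curves $t_\beta^n\gamma$ in a fixed metric are unbounded. So the orbit is infinite and $t_\beta$ does not fix $\tau_\gamma$. By (2.3), $\{\tau_\gamma,\tau_\beta\}\ne0$. If $i(\gamma,\beta)=0$, the bracket vanishes by (2.2).

(b) We have $i(\gamma,c)=0$, so the geodesic $\gamma$ lies in a component of $\Sigma$ cut along $c$. This component has positive genus, so it is filled by its simple closed geodesics. Since $\gamma$ crosses none of them, it is a multiple of a boundary component.

(c) If $\eta$ fixes $\tau_\gamma$, all the curves $\eta^n\gamma$ have the same length in a fixed metric. There are only finitely many such curves. If $\eta$ fixes a reduced sum, it permutes the summands, so a power of $\eta$ fixes each $\Lambda_{\gamma_j}$. The series $\Lambda$ is invertible under composition, so this power fixes each $\tau_{\gamma_j}$. ∎

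## 5. Rigidity on closed surfaces

**Theorem 5.1.** *Let $\Sigma$ be closed of genus at least $2$, and let $\xi\in\mathcal M(\Sigma)$ and $h\in\widehat{\mathcal O}$. Suppose that on every $\mathcal O/\mathfrak m^n$ the operator $\{h,\cdot\}$ is nilpotent and $\xi=\exp\{h,\cdot\}$. Assume one of the following:*

(a) *$h=\sum_{j=1}^ra_j\Lambda_{\gamma_j}$ is a reduced sum, with $r\ge0$;*

(b) *$r=1$ and $h=f(\tau_{\gamma_1})$, with $\gamma_1$ essential and $f\in\mathbb Q[[z-2]]$ nonconstant.*

*Then there are disjoint, pairwise non-isotopic simple closed curves $c_1,\dots,c_r$ and nonzero integers $m_j$ such that $\gamma_j$ is homotopic to a power of $c_j$ and $\xi=\prod t_{c_j}^{m_j}$. In case (a), moreover, $h=\frac12\sum m_j\Lambda_{c_j}$.*

*Proof.* By Lemma 2.3(a) we may assume that $\xi_*$ is unipotent, after composing with the hyperelliptic involution in genus $2$.

We will use the following observation twice. If $\beta$ is simple and $\{h,\tau_\beta\}=0$, then $\xi$ fixes $\tau_\beta$. Since multicurves form a basis of $\mathcal O$, it follows that $\xi$ fixes the unoriented isotopy class of $\beta$.

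**Step 1: each $\gamma_j$ has a finite $\xi$-orbit.** In case (a), $\xi$ fixes $h$ because $\{h,h\}=0$. In case (b), $\xi$ fixes $\tau_{\gamma_1}$ because $\{h,\tau_{\gamma_1}\}=0$. Apply Lemma 4.4(c).

**Step 2: a power of $\xi$ is a multitwist.** This step plays the role of the localization theorem of [Ku, KK2]. By the Nielsen–Thurston classification [FM, Chapter 13], some power $\xi^N$ with $N\geq1$ preserves every component of the complement of a multicurve, and is pseudo-Anosov or the identity on each. By Step 1 we may also assume that $\xi^N$ fixes every $\gamma_j$.

Suppose $\xi^N$ is pseudo-Anosov on a component $Y$, with dilatation $\lambda>1$. Take a non-peripheral simple closed curve $\beta\subset Y$. Then $\lambda^{-n}\xi^{Nn}\beta$ converges to a nonzero measured lamination $\nu$ filling $Y$. By continuity of the intersection number [Bon],
$$i(\gamma_j,\nu)=\lim_{n\to\infty}\lambda^{-n}i(\gamma_j,\beta)=0.$$
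So the geodesics $\gamma_j$ avoid the interior of $Y$, and $i(\gamma_j,\beta)=0$. Then $\{h,\tau_\beta\}=0$, so $\xi$ fixes $\beta$. This contradicts the pseudo-Anosov property.

Hence $\xi^N=\prod_{k=1}^{p}t_{c_k}^{n_k}$, where $p\geq0$, the $c_k$ are disjoint and pairwise non-isotopic, and $n_k\ne0$. Take logarithms of these commuting unipotent operators. By (2.3),
$$N\{h,\cdot\}=\{G,\cdot\},\qquad G=\tfrac12\sum_{k=1}^p n_k\Lambda_{c_k}.\tag{5.1}$$

Extend the $c_k$ to a pants decomposition $\mathcal P$. For each $k$, choose a simple closed curve $\beta_k$ that has positive intersection number with $c_k$ and is disjoint from the other curves of $\mathcal P$. By (4.1), the $c_k$ are pairwise inequivalent, so the sum defining $G$ is reduced.

**Step 3(a): identifying the curves in case (a).** Put $Z=Nh-G$. By (5.1), $Z$ is Poisson central. By (2.3), it is fixed by every Dehn twist. By Lemma 4.4(a) and (c), any curve in a reduced form of $Z$ has zero intersection number with every simple closed curve. No essential curve has this property, so $Z=0$.

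Uniqueness of reduced forms gives $p=r$ and, after reindexing, shows that $\gamma_j$ is equivalent to $c_j$. By (4.1) and Lemma 4.4(b), $\gamma_j$ is homotopic to a power of $c_j$.

**Step 3(b): identifying the curve in case (b).** Write $\gamma=\gamma_1$ and $R=2Nf'(\tau_\gamma)$. The element $R$ is a unit times a power of $\tau_\gamma-2$. By (F1), it is not a zero divisor in $\widehat{\mathcal O}$. For every simple closed curve $\beta$, equation (5.1) gives
$$R\,\{\tau_\gamma,\tau_\beta\}=\sum_{k=1}^pn_k\Lambda'(\tau_{c_k})\{\tau_{c_k},\tau_\beta\}.\tag{5.2}$$
By Lemma 4.4(a), $i(\gamma,\beta)=0$ whenever $\beta$ is disjoint from all the $c_k$. In particular $p\geq1$. By Lemma 4.4(b), it suffices to prove that $p=1$.

Suppose $p\ge2$. For $k=1,2$, equation (5.2) gives
$$R\,\{\tau_\gamma,\tau_{\beta_k}\}=n_k\Lambda'(\tau_{c_k})\{\tau_{c_k},\tau_{\beta_k}\}.$$
The right side is nonzero, by Lemma 4.4(a) and because $\Lambda'(\tau_{c_k})$ is a unit. Eliminating $R$, we obtain
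$$P_1\Lambda'(\tau_{c_1})=P_2\Lambda'(\tau_{c_2}),$$
where
$$P_1=n_1\{\tau_{c_1},\tau_{\beta_1}\}\{\tau_\gamma,\tau_{\beta_2}\},\qquad P_2=n_2\{\tau_{c_2},\tau_{\beta_2}\}\{\tau_\gamma,\tau_{\beta_1}\}$$
are nonzero elements of the domain $\mathcal O$.

Apply Lemma 4.2. The functions $P_k$ and $\sinh u_k$ are real on $\mathcal T$. Taking real parts and squaring gives
$$P_1^2\,(\tau_{c_2}^2-4)\,\ell_{c_1}^2=P_2^2\,(\tau_{c_1}^2-4)\,\ell_{c_2}^2\quad\text{on }\mathcal T.$$
Restrict to a twist line of $\beta_1$ through a point where $P_1\neq0$. On this line $\ell_{c_2}$ is constant, so $\ell_{c_1}^2$ is a rational function of $w$. By Lemma 4.1, however, it is asymptotic to a positive multiple of $(\log w)^2$. This is impossible, so $p=1$.

**Step 4: $\xi$ itself is a multitwist.** By (5.1), $\{h,\tau_\beta\}=0$ for all $\beta\in\mathcal P$. So $\xi$ fixes every curve of $\mathcal P$.

It also preserves the two sides of each such curve. If $\beta$ is nonseparating, exchanging its sides would reverse its orientation and give $\xi_*$ the eigenvalue $-1$. If $\beta$ is separating, each side contains another curve of $\mathcal P$, and that curve is fixed.

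Thus $\xi$ preserves each pair of pants and each of its boundary circles. It is therefore a product of powers of twists along $\mathcal P$. These twists form a basis of a free abelian group. Comparison with the formula for $\xi^N$ gives $\xi=\prod t_{c_j}^{m_j}$ with $Nm_j=n_j$. In case (a), the last assertion follows from $Nh=G$. ∎

## 6. Proofs of Theorems B and C

Assume $\chi(\Sigma)<0$. If $\Sigma$ is closed, put $\Sigma'=\Sigma$. Otherwise form a closed surface $\Sigma'$, of genus at least $3$, by gluing a one-holed surface of genus $2$ to each boundary component. Extension by the identity, $\xi\mapsto\xi'$, is injective on mapping classes [FM, Theorem 3.18].

Give $\Sigma'$ a hyperbolic metric in which $\partial\Sigma$ is geodesic. An essential closed curve in $\Sigma$ is homotopic within $\Sigma$ to its geodesic representative in $\Sigma'$. Consequently, when Theorem 5.1 is applied to $\xi'$ and to curves $\gamma_j\subset\Sigma$, the curves $c_j$ lie in $\Sigma$, and its conclusions about $\xi$ and the $\gamma_j$ hold in $\Sigma$.

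### Proof of Theorem B

We first check that a skein representative $x$ of $\xi$ maps to a skein representative of $\xi'$. Take a multicurve in $\Sigma'$ transverse to $\partial\Sigma$, and let $J$ be its intersection with $\partial\Sigma$. Gluing on the part of the multicurve outside $\Sigma$ defines a map $\mathcal S(\Sigma,J)\to\mathcal S(\Sigma',\emptyset)$. This is a map of bimodules over the skein algebra of $\Sigma$, and it intertwines $\xi$ with $\xi'$. It therefore preserves the filtrations and commutes with $\sigma(x)$. The images of all such maps span $\mathcal S(\Sigma',\emptyset)$, which proves the claim.

Let $h\in\widehat{\mathcal O}(\Sigma')$ be the image of $x$. Reduction modulo $A+1$ gives $\xi'=\exp\{h,\cdot\}$, with $\{h,\cdot\}$ nilpotent on each finite quotient.

(2) If $x=\sum a_jL(K_j)$, then $h$ is a finite rational combination of elements $\Lambda_\gamma$ with $\gamma\subset\Sigma$. Put it in reduced form and apply Theorem 5.1(a). Conversely, twists along disjoint curves commute, so Tsuji's theorem shows that $\sum m_jL(c_j)$ represents the multitwist $\prod t_{c_j}^{m_j}$.

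(1) Let $\gamma$ be the projection of $K$ to $\Sigma$. Then $h$ is a power series in $\tau_\gamma-2$. If $h$ were constant, Theorem 5.1(a) with $r=0$ would give $\xi=1$. So $\gamma$ is essential and the series is nonconstant. Theorem 5.1(b) gives $\gamma\simeq c^k$ and $\xi=t_c^n$. If $x=L(K)$, then $h=\frac12\Lambda_\gamma=\frac12k^2\Lambda_c$, and Theorem 5.1(a) gives $n=k^2$.

Finally, given $(c,k,n)$, take a knot $K$ that winds $k$ times around a thickened annular neighbourhood of $c$. Then $K=P(A,c)$ for some $P\in\mathbb Q[A^{\pm1},z]$. By (2.1),
$$P(-1,-2\cosh u)=-2\cosh ku,$$
so $\partial_zP(-1,-2)=k^2\neq0$. By the formal inverse function theorem, $c+2$ is a power series in $A+1$ and $K+2$. Hence the representative $nL(c)$ of $t_c^n$ has the form $f(K)$. ∎

### Proof of Theorem C

We recall the definition from [KK2, §5.3]. For one boundary component, see also [KMT, §2].

Let $E\subset\partial\Sigma$ contain one point from each boundary component. For $p,q\in E$, let $\widehat{\mathbb Q\Pi}(p,q)$ be the $I$-adic completion of the span of the homotopy classes of paths from $p$ to $q$. An oriented loop $\alpha$ acts on such a path $\beta$ by
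$$\sigma_0(\alpha)\beta=\sum_{x\in\alpha\cap\beta}\varepsilon_x\,\beta_{px}\,\alpha_x\,\beta_{xq}.$$
This action extends continuously to power series in $\gamma-1$. The operator $D=\sigma_0\bigl(\frac12(\log\gamma)^2\bigr)$ preserves the $I$-adic filtration and is nilpotent on each finite quotient. By definition $t_\gamma=\exp D$. It is *realized by a diffeomorphism* if it agrees with some $\xi\in\mathcal M(\Sigma)$ on all the spaces $\widehat{\mathbb Q\Pi}(p,q)$.

If $\gamma\simeq c^k$ with $c$ simple, then $t_\gamma=t_c^{k^2}$ by the formula of [KK1, KK2, MT].

Conversely, suppose $t_\gamma=\xi$. We may assume that $\gamma$ is essential and $\chi(\Sigma)<0$, since otherwise $\gamma$ is automatically a power of a simple closed curve. Every loop in $\Sigma'$ is freely homotopic to a concatenation $\beta_1\beta_1'\cdots\beta_n\beta_n'$ of paths with endpoints in $E$, where the $\beta_i$ lie in $\Sigma$ and the $\beta_i'$ lie outside its interior. Fix the $\beta_i'$ and put
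$$\Phi(\beta_1,\dots,\beta_n)=\tau_{\beta_1\beta_1'\cdots\beta_n\beta_n'}\in\mathcal O(\Sigma').$$
By Lemma 2.1, $\Phi$ extends to a continuous multilinear map from the completed path spaces to $\widehat{\mathcal O}(\Sigma')$.

For a loop $\alpha$ in the interior of $\Sigma$, formula (2.2) reads
$$\{\kappa\tau_\alpha,\Phi(\beta_1,\dots,\beta_n)\}=\sum_i\Phi\bigl(\beta_1,\dots,\sigma_0(\alpha+\alpha^{-1})\beta_i,\dots,\beta_n\bigr).$$
Apply this to the powers $\alpha=\gamma^k$ and take linear combinations. We may then replace $\tau_\alpha$ by $P(\tau_\gamma)$ and $\alpha+\alpha^{-1}$ by $P(\gamma+\gamma^{-1})$, for any polynomial $P$. Let $P$ tend to $\frac12\Lambda$, and use the identity $\Lambda(y+y^{-1})=(\log y)^2$. With $h=\frac\kappa2\Lambda_\gamma$, we obtain
$$\{h,\Phi(\beta_1,\dots,\beta_n)\}=\sum_i\Phi(\beta_1,\dots,D\beta_i,\dots,\beta_n).$$

The iterates of $\{h,\cdot\}$ on any trace function therefore tend to zero. Trace functions generate $\mathcal O(\Sigma')$, so this derivation is nilpotent on each finite quotient. Exponentiating gives
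$$\exp\{h,\cdot\}\,\Phi(\beta_1,\dots,\beta_n)=\Phi(\xi\beta_1,\dots,\xi\beta_n)=\xi'\,\Phi(\beta_1,\dots,\beta_n).$$
Both $\exp\{h,\cdot\}$ and $\xi'$ are continuous algebra automorphisms, so they are equal. Theorem 5.1(a), with $r=1$, shows that $\gamma$ is homotopic to a power of a simple closed curve. ∎
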